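\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In Part 1 we compute $H^\bullet(\mathfrak{so}(p,q),\SO(p)\times\SO(q);\cP_k)$, where $\cP_k$ is the polynomial Fock model of the Weil representation, for all $p,q,k$ and in all degrees. As an $\mathfrak{sp}(2k,\R)$-module it is a direct sum of indecomposable multiplicity-free modules indexed by partitions, and we give the $K'$-types and all the submodules of each summand. The case $q=1$ of the vector space computation is due to Bergeron, Millson and Ralston. In Part 2 we do the same for $\SU(p,q)$ and every dual pair $\UU(p,q)\times\UU(r,s)$.
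\end{abstract}

\title[The cohomology of the Weil representation]{The relative Lie algebra cohomology of the Weil representation of $\SO(p,q)$ and $\SU(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V=\R^{p,q}$ with $p,q\geq1$, and let $\cP_k$, $k\geq 1$, be the polynomial Fock model of the Weil representation of $\OO(p,q)\times\mathrm{Sp}(2k,\R)$. In the Schr\"odinger model it is the space of polynomials on $V^k$ times the Gaussian. Put $K=\SO(p)\times\SO(q)$ and $K'=\mathrm{MU}(k)$. Bergeron, Millson and Ralston \cite{BMR} computed $H^\bullet(\mathfrak{so}(p,q),K;\cP_k)$ for $q=1$ and raised the problem of treating $\SO(p,q)$ and $\SU(p,q)$. We solve this problem, and we also determine the action of the dual group.

We begin with the orthogonal case. Put $n=p+q-k$. The $K'$-types of $\cP_k$ have the form $\det^{(p-q)/2}\otimes S_\nu(\C^k)$ with $\nu_1\geq\dots\geq\nu_k$ integers, and we speak of the \emph{type} $\nu$. Define
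\[
x_i=q-k+i-\nu_i,\qquad p(\nu)=p-\#\{i:x_i\leq n\},\qquad q(\nu)=q-\#\{i:x_i\geq1\}.
\]
For a partition $\kappa$ with transpose $\kappa^t$, the number of rows is $\kappa^t_1$ and the number of columns is $\kappa_1$. All congruences in this paper are modulo $2$.

A \emph{label} is a triple $\tau=(\kappa,\epsilon,\eta)$ with $\epsilon,\eta\in\{0,1\}$, such that every nonzero row of $\kappa$ has length $\equiv\epsilon$ and every nonzero column has length $\equiv\eta$. We omit the triple $(\emptyset,1,1)$ when $n\geq1$. Let $\cX_\tau$ be the set of types $\nu$ such that
\begin{enumerate}
\item[(a)] $p(\nu)\geq\kappa^t_1$, with equality if $\epsilon=1$, and $q(\nu)\geq\kappa_1$, with equality if $\eta=1$;
\item[(b)] $\nu_i\equiv\epsilon\,[x_i\leq n]+\eta\,[x_i\geq1]$ for all $i$.
\end{enumerate}
Here a bracket is $1$ if the inequality holds and $0$ otherwise. For $\nu\in\cX_\tau$ put
\[
\bar p(\nu)=\lfloor (p(\nu)-\eta)/2\rfloor,\qquad \bar q(\nu)=\lfloor (q(\nu)-\epsilon)/2\rfloor .
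\]

\begin{thm}\label{main}
For all $p,q,k,\ell$ there is a decomposition of $(\mathfrak{sp}(2k,\R),K')$-modules
\[
H^\ell\big(\mathfrak{so}(p,q),\SO(p)\times\SO(q);\cP_k\big)=\bigoplus_{\tau=(\kappa,\epsilon,\eta),\ |\kappa|=pq-\ell}N_\tau
\]
with the following properties.
\begin{enumerate}
\item $N_\tau$ contains each type in $\cX_\tau$ once, and no other type. It is nonzero if and only if
\[
\kappa^t_1\leq p,\qquad \kappa_1\leq q,\qquad \kappa^t_1+\kappa_1\leq\max(n,0),
\]
and in addition $\kappa^t_1\geq p-k$ if $\epsilon=1$, and $\kappa_1\geq q-k$ if $\eta=1$.
\item The submodule of $N_\tau$ generated by the type $\nu$ is the sum of the types $\nu^*\in\cX_\tau$ with $\bar p(\nu^*)\geq\bar p(\nu)$ and $\bar q(\nu^*)\geq\bar q(\nu)$. Each nonzero $N_\tau$ is generated by one type, and so is indecomposable.
\item If $\epsilon=\eta=0$, then $N_\tau$ is isomorphic to a submodule of $N_{(\emptyset,0,0)}$, the big theta lift of the trivial representation of $\OO(p,q)$.
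\end{enumerate}
\end{thm}

Corollary \ref{unique} characterizes each $N_\tau$ up to isomorphism. By \cite{KR,LZ2}, the modules in (3) embed in a Siegel degenerate principal series. Theorem \ref{main} gives the sharp range of vanishing.

\begin{cor}\label{range}
Suppose $p\geq q$. The lowest degree in which the cohomology is nonzero is
\[
\ell_0=\begin{cases}kq&\text{ if }k\leq p-q,\\ pq-\lfloor (p+q-k)^2/4\rfloor&\text{ if }p-q\leq k\leq p+q,\\ pq&\text{ if }k\geq p+q.\end{cases}
\]
In particular the cohomology is concentrated in degree $pq$ if and only if $k\geq p+q-1$. If $k\leq p-q$, then $H^{kq}$ is an irreducible lowest weight module, generated by the class $\varphi_{kq}$ of Kudla and Millson \cite{KM}.
\end{cor}

For $q=1$ the only nonempty partition that contributes is a column of length $p-k$, and we recover the module $\mathcal R_k\varphi_k$ of \cite{BMR}. The following chart shows the number of nonzero summands $N_\tau$ for $\SO(3,2)$. The groups with $\ell<2$ vanish.
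\[
\begin{array}{r|ccccc}
6&1&2&3&3&4\\
5&0&1&1&0&0\\
4&2&2&0&0&0\\
3&1&0&0&0&0\\
\ell=2&1&0&0&0&0\\ \hline
&k=1&2&3&4&\geq5
\end{array}
\]

We turn to the unitary case. Theorem \ref{unitary} computes the cohomology of $\SU(p,q)$ with values in the Fock model $\cP_{r,s}$ of any pair $\UU(p,q)\times\UU(r,s)$. Here is the part of it that is easiest to state.

\begin{thm}\label{introunitary}
The cohomology $H^\bullet(\mathfrak u(p,q),\UU(p)\times\UU(q);\cP_{k,k})$ vanishes in odd degrees, and $H^{2pq-2i}=\bigoplus_\sigma N_\sigma$. The sum is over the partitions $\sigma$ of $i$ with $\sigma^t_1\leq p$, $\sigma_1\leq q$ and $\sigma_1^t+\sigma_1\leq\max(p+q-k,0)$. Each $N_\sigma$ is a nonzero indecomposable submodule of the big theta lift to $\UU(k,k)$ of the trivial representation.
\end{thm}

We now describe earlier work. These groups are the local input for the construction of cohomology classes of arithmetic quotients by theta series, see \cite{KM,BMM}. For general $q$, Ralston \cite{R} proved that the cohomology is concentrated in the top degree if $k\geq pq$. For $p\geq kq$ he proved that it begins in degree $kq$, and left the degrees between $kq$ and $pq$ open. Concentration in the top degree in the stable range also follows from the projectivity theorem of Lang \cite{La}. The top degree consists of big theta lifts of characters, which are studied in \cite{KR,LZ1,LZ2,PT}. The other degrees are higher theta lifts in the sense of Adams, Prasad and Savin \cite{APS}. Droschl \cite{D} has recently computed such lifts for ladder representations of $p$-adic general linear groups.

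Our proof starts from the spectral sequence of \cite{BMR}. Its first page is the $K$-invariant part of the homology of a Koszul complex, whose defining sequence is in general not regular. The full Koszul homology is nevertheless known \cite{E,SSW}, and we find that the spectral sequence degenerates for reasons of parity. We then show that $\mathfrak{sp}(2k,\R)$ satisfies a quadratic identity on the cohomology. This reduces the module structure to transitions between neighboring types, as in the work of Howe and Tan \cite{HT} and Lee and Zhu \cite{LZ1,LZ2} on degenerate principal series. The transitions that the identity leaves undetermined can be read off from the Koszul complex.

Our results disagree with two side remarks in \cite{BMR} and \cite{R}; see Remark \ref{discrepancy}. We do not treat the $L^2$ coefficients considered in Parts 2 and 3 of \cite{BMR}.

\part{The computation of $H^\bullet(\mathfrak{so}(p,q),\SO(p)\times\SO(q);\cP_k)$}

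\section{The relative Lie algebra complex}\label{complex}

Put $m=p+q$, $V_+=\C^p$, $V_-=\C^q$ and $E=\C^k$. Then
\[
\cP_k=S(V_+\otimes E)\otimes S(V_-\otimes E^*),
\]
with variables $z_{\alpha l}$ for $\alpha\leq p$ and $w_{\alpha l}$ for $p<\alpha\leq m$. Define $m\times k$ matrices $a,b$ of operators by
\begin{equation}\label{ab}
(a_{\alpha l},b_{\alpha l})=\begin{cases}(z_{\alpha l},\partial/\partial z_{\alpha l})&\text{ if }\alpha\leq p,\\ (\partial/\partial w_{\alpha l},-w_{\alpha l})&\text{ if }\alpha>p,\end{cases}
\end{equation}
so that $[b_{\alpha l},a_{\beta j}]=\delta_{\alpha\beta}\delta_{lj}$. The Lie algebra $\fg=\mathfrak{so}(m,\C)$ acts by the operators
\[
L_{\alpha\beta}=\sum_l(a_{\alpha l}b_{\beta l}-a_{\beta l}b_{\alpha l}).
\]
The summands of $\fg'=\mathfrak{sp}(2k,\C)=\fp'_+\oplus\mathfrak k'\oplus\fp'_-$ act by the entries of $a^ta$, $a^tb+\frac m2$ and $b^tb$. These formulas differ from those of \cite{BMR} by a rescaling.

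We identify $\fp$ with $V_+\otimes V_-$. Since $K$ acts trivially on $\lw^{pq}\fp$, the Hodge star identifies $H^\ell$ with the homology $H_{pq-\ell}$ of the complex
\[
C_i=(\lw^i\fp\otimes\cP_k)^K,\qquad \partial=\sum_{\alpha\leq p<\beta}\iota_{\alpha\beta}\otimes\sum_l\Big(z_{\alpha l}w_{\beta l}+\frac{\partial^2}{\partial z_{\alpha l}\partial w_{\beta l}}\Big).
\]
Here $\iota_{\alpha\beta}$ is contraction. We work with homology from now on. The linear action of $\OO(p)\times\OO(q)$ commutes with $\partial$ and $\fg'$. Let $C^{\epsilon,\eta}$ be the summand of $C$ on which this group acts by $\det^\epsilon\boxtimes\det^\eta$, and let $H^{\epsilon,\eta}_i$ be its homology. Thus $H_0^{0,0}$ is the big theta lift of the trivial representation.

Give an element of $C_i$ of polynomial degree $d$ the weight $d+2i$. The first term of $\partial$ preserves weight and the second lowers it by four. The increasing filtration by weight is exhaustive and bounded below, so its spectral sequence converges. The associated graded complex is $\cK^K$, where
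\[
\cK=\lw^\bullet(V_+\otimes V_-)\otimes\cP_k
\]
is the Koszul complex of the quadrics $\sum_lz_{\alpha l}w_{\beta l}$. Note that $\cK$ carries an action of $\GL(V_+)\times\GL(V_-)\times\GL(E)$.

\section{The homology of the Koszul complex}

All intervals below are intervals of integers. Let $\lambda$ and $\mu$ be partitions with $p$ and $q$ parts respectively, zero parts being allowed. Let $\nu$ be a type. Put $X=\{x_1<\dots<x_k\}$ and
\begin{align*}
P&=\{q-k+h-\lambda_h:1\leq h\leq p\},&A&=(-\infty,n]\setminus P,\\
Q&=\{q+1-h+\mu_h:1\leq h\leq q\},&B&=[1,\infty)\setminus Q.
\end{align*}
Every $p$-subset of $(-\infty,n]$ occurs as $P$, and every $q$-subset of $[1,\infty)$ occurs as $Q$.

\begin{defn}
The triple $(\lambda,\mu,\nu)$ is a \emph{configuration} if $\Z$ is the disjoint union of $A$, $B$ and $X$. We call $[1,n]$ the \emph{window}, and the elements of $X$ the \emph{points}.
\end{defn}

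In a configuration, put $f(x)=|A\cap(x,\infty)|$ and $g(x)=|B\cap(-\infty,x)|$. Counting gives
\begin{equation}\label{parts}
\lambda=(f(x))_{x\in P},\qquad\mu=(g(x))_{x\in Q},\qquad\nu_i=f(x_i)-g(x_i).
\end{equation}
The window contains $p(\nu)$ elements of $B$ and $q(\nu)$ elements of $A$. Read from left to right, they form a \emph{word} in the letters $A$ and $B$. Let $\kappa$ be the partition whose rows are the $f(x)$ for $x\in B\cap[1,n]$. Its columns are the $g(x)$ for $x\in A\cap[1,n]$, and $|\kappa|$ is the number of pairs consisting of an element of $B$ and a larger element of $A$.

Configurations correspond bijectively to pairs $(\nu,\kappa)$ such that $p(\nu),q(\nu)\geq0$ and $\kappa$ fits in a box with $p(\nu)$ rows and $q(\nu)$ columns. If $n\leq0$, this forces $p(\nu)=q(\nu)=0$ and $[n+1,0]\subset X$.

The reflection $x\mapsto n+1-x$ exchanges $(p,z,A,\lambda,\epsilon)$ with $(q,w,B,\mu,\eta)$. So each statement below has a mirror image, which we use freely.

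The next proposition is a form of results of Enright \cite{E} and of Sam, Snowden and Weyman \cite{SSW}. To fix the conventions we derive it from Kostant's theorem, by an argument in the spirit of \cite{CKW}.

\begin{prop}\label{koszul}
$H_i(\cK)$ is the direct sum, over the configurations with $|\kappa|=i$, of the representations $H(\lambda,\mu,\nu)=S_\lambda V_+\otimes S_\mu V_-\otimes S_\nu E$.
\end{prop}

\begin{proof}
The complex $\cK$ is a polynomial functor of $V_+$ and $V_-$. Substitute for these purely odd spaces $U_+$ and $U_-$ of large dimension $N$. This replaces $S_\lambda V_+\otimes S_\mu V_-$ by $S_{\lambda^t}U_+\otimes S_{\mu^t}U_-$, and it replaces $\cK$ by
\[
\lw(U_+\otimes U_-)\otimes\lw(U_+\otimes E)\otimes\lw(U_-\otimes E^*).
\]
Put $U=U_-^*\oplus U_+$. The last two factors form $\lw(U\otimes E)\otimes(\det U_-)^k\otimes(\det E)^{-N}$. The complex computes the homology of the nilradical $\mathfrak u=\mathrm{Hom}(U_-^*,U_+)$ with values in this module. By skew duality \cite{H} we have $\lw(U\otimes E)=\bigoplus S_{\sigma^t}U\otimes S_\sigma E$, and $S_\nu E$ comes from $\sigma=\nu+(N^k)$.

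By Kostant's theorem \cite{Ko}, $H_\bullet(\mathfrak u;S_{\sigma^t}U)$ has one irreducible summand for each division of $\{\sigma^t_j-j:1\leq j\leq 2N\}$ into two subsets of size $N$. The subsets are the $\rho$-shifted highest weights for $U_-^*$ and $U_+$. The degree is the number of pairs consisting of an element of the first subset and a larger element of the second.

Now add $N+q-k+1$ to all these numbers, and put $I=[q-k+1-N,q+N]$. The whole set becomes $I\setminus X$. For the summand $S_{\lambda^t}U_+\otimes S_{\mu^t}U_-$ the two subsets become
\[
\{q+j-\mu^t_j\}_{j\leq N}=B\cap I,\qquad\{q-k+1-j+\lambda^t_j\}_{j\leq N}=A\cap I.
\]
The proposition follows.
\end{proof}

We will also need part of the $\cP_k$-module structure of $H_\bullet(\cK)$.

\begin{lem}\label{multiply}
Let $(\lambda,\mu,\nu)$ be a configuration with $x_i\leq n$ and $x_i-1\in A$. Let $(\lambda+e_h,\mu,\nu+e_i)$ be the configuration obtained by exchanging $x_i$ and $x_i-1$. Then multiplication by the variables $z$ induces a surjection
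\[
(V_+\otimes E)\otimes H(\lambda,\mu,\nu)\to H(\lambda+e_h,\mu,\nu+e_i).
\]
\end{lem}

\begin{proof}
Enlarge $V_+$ by a basis vector $e_0$. This does not change $A$, $B$ or $X$. Let $\cK'$ be the part of degree one in $e_0$ of the enlarged complex. It has the subcomplex $E\otimes\cK$, consisting of multiples of the new variables $z_{0l}$, and the quotient is $V_-\otimes\cK$ shifted by one. So there is an exact sequence
\[
V_-\otimes H_j(\cK)\to E\otimes H_j(\cK)\to H_j(\cK'),
\]
in which the second map is multiplication by the $z_{0l}$.

The representation $S_\lambda V_+\otimes S_\mu V_-\otimes S_{\nu+e_i}E$ occurs in $E\otimes H(\lambda,\mu,\nu)$. It does not occur in $V_-\otimes H_j(\cK)$, because a configuration $(\lambda,\mu',\nu+e_i)$ would have $x_i-1$ in both $A$ and $X$. Hence it injects into $H_j(\cK')$. A configuration is determined by its last two entries, so the map of the lemma is nonzero for the enlarged space. This map is natural in $V_+$, and a nonzero natural map $V_+\otimes S_\lambda V_+\to S_{\lambda+e_h}V_+$ is surjective in every dimension.
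\end{proof}

\section{The degeneration of the spectral sequence}

Recall that $S_\lambda V_+$ contains a nonzero $\SO(p)$-invariant vector if and only if all $p$ parts of $\lambda$ have the same parity $\epsilon$. The vector is then unique up to a scalar, and $\OO(p)$ acts on it by $\det^\epsilon$. We say that a configuration has \emph{parity} $(\epsilon,\eta)$ if all parts of $\lambda$ are $\equiv\epsilon$ and all parts of $\mu$ are $\equiv\eta$.

\begin{lem}\label{parity}
The configuration $(\nu,\kappa)$ has parity $(\epsilon,\eta)$ if and only if $\tau=(\kappa,\epsilon,\eta)$ is a label and $\nu\in\cX_\tau$.
\end{lem}

\begin{proof}
By \eqref{parts}, the parts of $\lambda$ are the $p(\nu)$ rows of $\kappa$ and the $f(x_i)$ with $x_i\leq n$. The parts of $\mu$ are the $q(\nu)$ columns of $\kappa$ and the $g(x_i)$ with $x_i\geq1$. The conditions on the rows and columns are those in the definition of a label, together with (a). For a point outside the window, the conditions on $f(x_i)$ and $g(x_i)$ are equivalent to (b).

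For a point in the window, (b) says that $f(x_i)+g(x_i)\equiv\epsilon+\eta$. If the word is nonempty, a letter next to $x_i$ shows that $f(x_i)$ is a row of $\kappa$ or $g(x_i)$ is a column. So (b) gives both $f(x_i)\equiv\epsilon$ and $g(x_i)\equiv\eta$. If the word is empty and $n\geq1$, then $f=g=0$ on the window and the parity must be $(0,0)$. In this case (b) also allows $(1,1)$, which is the omitted triple.
\end{proof}

For a $K'$-module $M$, let $M_\nu$ denote the multiplicity space of the type $\nu$.

\begin{prop}\label{degenerate}
The spectral sequence degenerates at $E_1$. Hence for $M=H_i^{\epsilon,\eta}$, the associated graded space of $M_\nu$ has a basis $e_{\tau,\nu}$, indexed by the labels $\tau=(\kappa,\epsilon,\eta)$ with $|\kappa|=i$ and $\nu\in\cX_\tau$.
\end{prop}

\begin{proof}
By Proposition \ref{koszul} and Lemma \ref{parity}, the $E_1$ term has such a basis, with $e_{\tau,\nu}$ given by the $K$-invariants in $H(\lambda,\mu,\nu)$. The differentials preserve $\epsilon$, $\eta$ and $\nu$, and they lower $i$ by one. But $i=|\kappa|\equiv\epsilon\,p(\nu)$, so they vanish.
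\end{proof}

\section{The action of $\mathfrak{sp}(2k,\R)$ on the homology}

Consider the $2k\times2k$ matrix
\[
\Phi=\begin{pmatrix}b^t\\-a^t\end{pmatrix}\begin{pmatrix}a&b\end{pmatrix}=\begin{pmatrix}b^ta&b^tb\\-a^ta&-a^tb\end{pmatrix}.
\]
Its entries lie in $\fg'\oplus\C$. For any $(\fg',K')$-module $M$ it therefore defines a $K'$-equivariant endomorphism of $(E\oplus E^*)\otimes M$.

\begin{prop}\label{quadratic}
For $M=H_i^{\epsilon,\eta}$ we have
\begin{equation}\label{Phi}
\Phi^2=(n-1)\Phi.
\end{equation}
\end{prop}

\begin{proof}
The two factors of $\Phi$ are $\fg$-equivariant maps between $\C^{2k}\otimes\cP_k$ and $\C^m\otimes\cP_k$, where $\C^m$ is the standard representation. Their product in the other order is $ab^t-ba^t=L-k$, where $L=(L_{\alpha\beta})$. So it suffices to show that $L$ acts by $m-1$ on $H^\bullet(\fg,K;\C^m\otimes\cP_k)$.

The Casimir element $\Omega=\sum_{\alpha<\beta}L_{\alpha\beta}^2$ acts on $\C^m$ by $1-m$, and
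\[
\Omega_{\C^m\otimes\cP_k}=(1-m)+\Omega_{\cP_k}+2L.
\]
The center of $U(\fg)$ acts on $\mathrm{Ext}_{\fg,K}$ in the same way through either argument. This is the fact underlying Wigner's lemma \cite[I.4.1]{BW}. Our cohomology is both $\mathrm{Ext}_{\fg,K}(\C,\C^m\otimes\cP_k)$ and $\mathrm{Ext}_{\fg,K}((\C^m)^*,\cP_k)$. So the left side acts on it by $0$, and $\Omega_{\cP_k}$ acts by $1-m$. Hence $L$ acts by $m-1$.
\end{proof}

A \emph{hop} is a step from a type $\nu$ to a type $\nu\pm2e_i$. It moves one point from $c\pm1$ to $c\mp1$, without meeting another point. We call $c$ the \emph{center} of the hop.

\begin{lem}\label{relations}
Let $M$ satisfy \eqref{Phi}. Then $\fp'_\pm$ carries the type $\nu$ into the sum of the types $\nu\pm2e_i$. Its action is thus given by an operator $T$ between multiplicity spaces for each hop. These operators can be normalized, independently of $M$, so that the following hold.
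\begin{enumerate}
\item A hop with center $c$, followed by its reverse, acts by the scalar $(c-1)(n-c)$.
\item If $i\neq j$ and $\nu+2e_i-2e_j$ is a type, then the operators of the two paths of length two from $\nu$ to it agree up to a nonzero constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be a type with points $y_1<\dots<y_k$. Its multiplicity space in $(E\oplus E^*)\otimes M$ is
\[
\bigoplus_iM_{\theta-e_i}\oplus\bigoplus_jM_{\theta+e_j}.
\]
The diagonal blocks of $\Phi$ are $\frac m2$ plus the Casimir tensor of $\mathfrak{gl}_k$. For a $K'$-type of highest weight $\Lambda$, this tensor has eigenvalue $\Lambda_i-i+1$ on the summand $\Lambda+e_i$ of the product with $E$. It has eigenvalue $j-k-\Lambda_j$ on the summand $\Lambda-e_j$ of the product with $E^*$. Substituting, we find that $\Phi_{11}=n-y_i$ on $M_{\theta-e_i}$ and $\Phi_{22}=y_j-1$ on $M_{\theta+e_j}$.

The off-diagonal blocks of \eqref{Phi} now say that $y_j-y_i$ annihilates the components of $\Phi_{21}$ and $\Phi_{12}$ between $M_{\theta-e_i}$ and $M_{\theta+e_j}$. So only the components with $i=j$ survive. We take these as the operators $T$. Since $\Phi_{21}$ and $\Phi_{12}$ determine the action of $\fp'_+$ and $\fp'_-$, the first assertion follows. The diagonal blocks of \eqref{Phi} give (1), with $c=y_i$.

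In (2) both intermediate weights are dominant. The weight $2e_i-2e_j$ has multiplicity one in $\fp'_+\otimes\fp'_-$. So there is at most one intertwiner, up to scalars, from $\fp'_+\otimes\fp'_-\otimes S_\nu E$ to $S_{\nu+2e_i-2e_j}E$. Each of the two paths gives a nonzero one. Since $[\fp'_+,\fp'_-]\subset\mathfrak k'$ preserves types, (2) follows.
\end{proof}

\begin{defn}
A hop is \emph{free} if its center is not $1$ or $n$. Its operator is then invertible. If $n\geq2$, the hops $2\to0$ and $n-1\to n+1$ are \emph{outward}. All remaining hops are \emph{forbidden}. A module is \emph{oriented} if it satisfies \eqref{Phi} and $T=0$ for each forbidden hop.
\end{defn}

\begin{lem}\label{cyclic}
In an oriented module, one copy of a type generates a multiplicity-free submodule.
\end{lem}

\begin{proof}
The multiplicity spaces of the submodule generated by $v\in M_\nu$ are spanned by the vectors $T_\gamma v$, where $\gamma$ runs over the paths of hops starting at $\nu$. We show that the operators of all paths with given ends are multiples of a single one.

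First, two consecutive hops of different points may be interchanged, up to a nonzero constant, provided the new intermediate weight is dominant. For hops in opposite directions this is Lemma \ref{relations}(2). Suppose they have the same direction. If one of them is free, apply Lemma \ref{relations}(2) to the other two corners of the square, and compose on both sides with the invertible operators of the free hop. If neither is free, their centers are $1$ and $n$, one of them is forbidden, and both products vanish.

Call a path \emph{monotone} if each point moves in only one direction. Consider the last hop of the $i$-th point in such a path. Suppose that undoing this hop at the end of the path gives a dominant weight. Then the hop can be postponed to the end by interchanges. Indeed, the required inequalities with the neighboring points hold at the time of the hop and at the end, and so they hold in between by monotonicity.

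By induction on the length, two monotone paths with the same ends now have the same operator up to a nonzero constant. Next, append one hop to a monotone path. Either the result is monotone, or the new hop reverses the last hop of the same point. In the second case we postpone that hop and cancel the pair by Lemma \ref{relations}(1). Hence the operator of any path is a multiple of the operator of a monotone path with the same ends.
\end{proof}

\begin{cor}\label{unique}
Two oriented modules that have the same types, and are each generated by one copy of the type $\nu$, are isomorphic.
\end{cor}

\begin{proof}
The diagonal copy of $\nu$ in their direct sum generates a multiplicity-free module. It surjects onto each summand and has no additional types.
\end{proof}

The action of $\fp'_\pm$ raises the filtration on $M=H_i^{\epsilon,\eta}$ by at most two. So each operator $T$ has a symbol, which is a map of associated graded spaces.

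\begin{lem}\label{symbol}
Let $\nu\in\cX_\tau$, and suppose that the configuration $(\nu,\kappa)$ has $x_j\leq n$ and $x_j-1,x_j-2\in A$. Then the symbol of the hop $x_j\to x_j-2$ sends $e_{\tau,\nu}$ to a nonzero multiple of $e_{\tau,\nu+2e_j}$.
\end{lem}

\begin{proof}
The symbol of $\fp'_+$ is multiplication by the quadrics $\sum_\alpha z_{\alpha l}z_{\alpha l'}$, which does not change $\mu$. So the only possible target is the configuration $(\lambda+2e_h,\mu,\nu+2e_j)$ obtained by moving $x_j$ past the two elements of $A$. It has the same label. By two applications of Lemma \ref{multiply}, the multiplication
\[
(V_+\otimes E)^{\otimes2}\otimes H(\lambda,\mu,\nu)\to H(\lambda+2e_h,\mu,\nu+2e_j)
\]
is nonzero. It is therefore the tensor product of the Pieri maps for $S^2V_+$ and $S^2E$, up to a nonzero constant.

It remains to see that the Pieri map $S^2V_+\otimes S_\lambda V_+\to S_{\lambda+2e_h}V_+$ is nonzero on the product of the $\SO(p)$-invariant vectors. After twisting by $\det^{-\epsilon}$ we may assume that $\lambda$ is even. We then realize these representations in $S(S^2V_+)$, where the invariant vectors are the zonal polynomials $Z_{\lambda/2}$ and the Pieri map is a component of multiplication. The coefficient of $Z_{\lambda/2+e_h}$ in $Z_{(1)}Z_{\lambda/2}$ is positive, by the Pieri rule for Jack polynomials \cite[VI, (6.24) and \S10]{M}.
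\end{proof}

\section{Hops between configurations}

Fix $(\epsilon,\eta)$. In this section all labels have this parity, and $\cX$ is the union of the sets $\cX_\tau$.

\begin{lem}\label{hops}
Let $\nu\in\cX_\tau$.
\begin{enumerate}
\item A free hop from $\nu$ ends in $\cX_\tau$, and it preserves $\bar p$ and $\bar q$.
\item Suppose that the hop $2\to0$ from $\nu$ ends in $\cX$. Then $n\geq2$, and the configuration $(\nu,\kappa)$ has $0,1\in A$. The hop ends in $\cX_\tau$, preserves $\bar p$ and raises $\bar q$ by one.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), by symmetry we consider a hop $x\to x-2$. If $x-2\in B$ and $x-1\in A$, then $x-2$ and $x$ lie in $P$ and give parts of $\lambda$ that differ by one. If $x-2\in A$ and $x-1\in B$, the same happens for $Q$ and $\mu$. (Here we use $x-1\neq n$ and $x-1\neq1$.) So $x-2$ and $x-1$ carry the same letter. Moving these two letters one step to the right changes one part of $\lambda$ or $\mu$ by two and does not change $\kappa$. Thus the hop ends in $\cX_\tau$.

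If $n\leq 0$, then $p(\nu)$ and $q(\nu)$ are constant on $\cX$. If $n\geq1$, the only free hops that change $q(\nu)$ are $1\to-1$ and its reverse. When $1\in X$ we have $q(\nu)=f(1)\equiv\epsilon$, so $\bar q$ is preserved. The same holds for $\bar p$.

The hop in (2) raises $q(\nu)$, so $n\geq1$. If $n=1$ it also lowers $p(\nu)$. Then $1\in B$ before the hop and $1\in A$ after it, and these give the parts $g(2)=1$ and $g(1)=0$ of $\mu$ in two configurations of the same parity. This is impossible, so $n\geq2$. Comparing (b) at the two ends gives $\eta=0$. Hence $g(2)$ is even and $0,1\in A$. As before, the hop ends in $\cX_\tau$. Finally $q(\nu)-1=f(2)\equiv\epsilon$, so $\bar q$ goes up by one.
\end{proof}

We call $(p(\nu),q(\nu))$ the \emph{pair} of $\nu$. Let $\Delta_\tau$ be the set of pairs $(p',q')$ that satisfy (a) and
\[
p'\geq p-k,\qquad q'\geq q-k,\qquad p'+q'\leq\max(n,0),
\]
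with $(0,0)$ removed if $n\geq1$ and $(\epsilon,\eta)\neq(0,0)$. If $\Delta_\tau$ is nonempty, it is a lattice triangle, a segment or a point, and it has a least element for the coordinatewise order.

\begin{lem}\label{connect}
\hfill
\begin{enumerate}
\item $\Delta_\tau$ is the set of pairs of the elements of $\cX_\tau$.
\item Elements of $\cX_\tau$ with the same pair are joined by free hops.
\item If $(p',q')$ and $(p',q'+1)$ lie in $\Delta_\tau$, then some hop in $\cX_\tau$ leads from the first pair to the second. It is free if $q'\equiv\epsilon$, and outward otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
It is clear that the pair of an element of $\cX_\tau$ lies in $\Delta_\tau$. Conversely, let $(p',q')\in\Delta_\tau$. If $n\leq0$, fill $[n+1,0]$ with points, and place $p$ points to its left and $q$ to its right, with the parities prescribed by (b).

If $n\geq1$, write down the word of $\kappa$ in the $p'\times q'$ box. Let \emph{gap} $j$ be the place after $j$ letters. A point inserted there has $f+g\equiv q'+j$. So it satisfies (b) exactly when $j\equiv q'+\epsilon+\eta$, and we then call the gap \emph{admissible}. An admissible gap exists, and we insert $n-p'-q'$ points in it. We place $q'-q+k$ points to the left of the window and $p'-p+k$ to the right, with the prescribed parities. This proves (1).

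In (2), the $i$-th points of the two types lie in the same one of the three intervals into which $\Z$ is cut after $0$ and after $n$. By (b) they are congruent. So we can pass from one type to the other, through their coordinatewise maximum, by hops in which no point leaves its interval. These hops are free.

In (3) we have $\eta=0$ and $p'+q'<n$. Use the first admissible gap, and place the points left of the window far to the left. If $q'\equiv\epsilon$, then $1\in X$ and we take the hop $1\to-1$. Otherwise $2\in X$, and $1\in A$ because $g(2)$ is even. We then take the hop $2\to0$.
\end{proof}

\begin{cor}\label{reach}
The types that can be reached from $\nu\in\cX_\tau$ by free and outward hops within $\cX$ are the $\nu^*\in\cX_\tau$ with $\bar p(\nu^*)\geq\bar p(\nu)$ and $\bar q(\nu^*)\geq\bar q(\nu)$.
\end{cor}

\begin{proof}
Lemma \ref{hops} shows that no other types can be reached. For such a $\nu^*$, the coordinatewise minimum of the pairs of $\nu$ and $\nu^*$ lies in $\Delta_\tau$ and has the same $\bar p,\bar q$ as $\nu$. By Lemma \ref{connect} we can descend to it by free hops and then ascend to $\nu^*$.
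\end{proof}

A \emph{class} is a connected component of $\cX$ under free hops. Each $\cX_\tau$ is a union of classes. The \emph{root} of $\tau$ is the class that contains the types with the least pair of $\Delta_\tau$. All of $\cX_\tau$ can be reached from the root.

\begin{lem}\label{base}
Each class $D$ contains a type $\nu_D$ with the following property. If $D\subset\cX_\tau$ and $D$ is not the root of $\tau$, then $\nu_D$ is the end of an outward hop starting in $\cX_\tau$.
\end{lem}

\begin{proof}
Let $(p',q')$ be the least pair attained on $D$. For each such $\tau$, one of $(p',q'-1)$ and $(p'-1,q')$ lies in $\Delta_\tau$. Suppose the first does. Then $\eta=0$ and $q'-q+k\geq1$. By minimality and Lemma \ref{connect}(3) we have $q'\equiv\epsilon$. The proof of that lemma shows that the word of $\kappa$ for $(p',q'-1)$ begins with $A$, so the word for $(p',q')$ begins with $AA$. Hence any type in $D$ with pair $(p',q')$ and
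\[
0\in X,\qquad 1,2\notin X
\]
has the required property for $\tau$. We obtain such a type by using gap $2$ and placing a point at $0$. Both are allowed, since $q'\equiv\epsilon$. This construction does not depend on $\kappa$.

The second alternative is the mirror image, and requires $n+1\in X$ and $n-1,n\notin X$. If both alternatives occur as $\tau$ varies, then $p',q'\geq2$, and gap $2$ meets both requirements.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $M=H_i^{\epsilon,\eta}$. Consider an outward hop between two elements of $\cX$. By Lemmas \ref{hops}(2) and \ref{symbol}, its symbol sends each basis vector $e_{\tau,\nu}$ to a nonzero multiple of the basis vector with the same label. So its operator is injective, and the operator of the reverse hop is zero by Lemma \ref{relations}(1). If $n\leq1$, Lemma \ref{hops}(2) shows that every hop within $\cX$ is free. In all cases $M$ is oriented.

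For each label $\tau$ with $|\kappa|=i$ and $\cX_\tau\neq\emptyset$, let $D$ be its root. Choose $v_\tau\in M_{\nu_D}$ with leading term $e_{\tau,\nu_D}$, and let $N_\tau$ be the submodule that it generates. By Lemma \ref{cyclic} and Corollary \ref{reach}, $N_\tau$ is multiplicity-free and its types lie in $\cX_\tau$.

We claim that $M'=\sum N_\tau$ equals $M$. We show that $M'_\nu=M_\nu$ on each class $D$, by induction on $\bar p+\bar q$. Since free hops are invertible, it suffices to treat $\nu=\nu_D$, and to show that each $e_{\tau,\nu_D}$ is the leading term of an element of $M'$. If $D$ is the root of $\tau$, that element is $v_\tau$. Otherwise Lemma \ref{base} gives an outward hop from some $\nu\in\cX_\tau$ to $\nu_D$. By induction $M'_\nu=M_\nu$, and we apply the hop to an element with leading term $e_{\tau,\nu}$. This proves the claim.

By Proposition \ref{degenerate} we now have
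\[
\#\{\tau:\nu\in\cX_\tau\}=\dim M_\nu\leq\sum_\tau\dim(N_\tau)_\nu\leq\#\{\tau:\nu\in\cX_\tau\},
\]
where $\tau$ runs over the labels of parity $(\epsilon,\eta)$ with $|\kappa|=i$. So the sum is direct, and $N_\tau$ contains every type of $\cX_\tau$. The criterion in (1) is the condition $\Delta_\tau\neq\emptyset$, written out.

Statement (2) follows from Corollary \ref{reach}, because free and outward hops within $\cX$ are injective. For (3), the root of $\tau$ generates a submodule of $N_{(\emptyset,0,0)}=H_0^{0,0}$ whose set of types is $\cX_\tau$. It is isomorphic to $N_\tau$ by Corollary \ref{unique}. \qed

\begin{proof}[Proof of Corollary \ref{range}]
If $n\leq1$, only $\kappa=\emptyset$ contributes. Let $n\geq2$. Every $p'\times q'$ rectangle with $1\leq p'\leq p$, $1\leq q'\leq q$ and $p'+q'=n$ gives a nonzero summand. Every contributing partition lies inside such a rectangle. Maximizing $p'q'$ gives $\ell_0$.

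If $k\leq p-q$, the maximum is attained only at $(p-k,q)$. For this label $\Delta_\tau$ is a point, so $N_\tau$ is irreducible. Its types are the $\nu$ with all $\nu_i\equiv q$ and $\nu_k\geq q$, and the lowest is $\det^{(p+q)/2}$. The cocycle $\varphi_{kq}$ is nonzero, homogeneous, and involves only the variables $z$. All boundaries in $\cK$ lie in the ideal generated by the variables $w$. So $\varphi_{kq}$ is nonzero in $E_1$, and hence in cohomology.
\end{proof}

\begin{rmk}\label{discrepancy}
For $q=k=1$ and $p\geq2$, the top degree consists of $N_{(\emptyset,0,0)}$ and $N_{(\emptyset,0,1)}$. The introduction of \cite{BMR} states that both are irreducible. By Theorem \ref{main}(2), the first is reducible for even $p$ and the second for odd $p$. The proper submodule has highest weight $-(p+1)/2$.

Our results agree with the computer calculations reported in the introduction of \cite{R}, with one exception. For $p=q=k=2$ we find $H^3\neq0$. A nonzero class in $H_1$ is given by the cycle $(z_{11}e_2-z_{21}e_1)\otimes(w_{32}e_4-w_{42}e_3)$.
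\end{rmk}

\part{The computation of $H^\bullet(\mathfrak{su}(p,q),\mathrm S(\UU(p)\times\UU(q));\cP_{r,s})$}

\section{The complex for a unitary dual pair}

Now let $K=\mathrm S(\UU(p)\times\UU(q))$, $E_1=\C^r$ and $E_2=\C^s$. The Fock model is
\[
\cP_{r,s}=S(V_+\otimes E_1)\otimes S(V_-^*\otimes E_1^*)\otimes S(V_+^*\otimes E_2^*)\otimes S(V_-\otimes E_2),
\]
with variables $z,w,\tilde z,\tilde w$. Define $m\times(r+s)$ matrices $a,b$ as follows. For $l\leq r$ use \eqref{ab}. For $l>r$ let $(a_{\alpha l},b_{\alpha l})$ be $(\partial/\partial\tilde z_{\alpha l},-\tilde z_{\alpha l})$ if $\alpha\leq p$, and $(\tilde w_{\alpha l},\partial/\partial\tilde w_{\alpha l})$ if $\alpha>p$. Up to twists by characters, $\mathfrak{gl}_m$ acts by the entries of $ab^t$, and $\fg'=\mathfrak{gl}_{r+s}$ acts by the entries of $a^tb$.

As in Section \ref{complex}, we have $H^\ell=H_{2pq-\ell}$, and we filter the chain complex by weight. The associated graded complex is the $K$-invariant part of the tensor product of two Koszul complexes, one for $E_1$ and one for $E_2^*$. Apply Proposition \ref{koszul} and Schur's lemma. The first page then has one summand $S_\nu E_1\otimes S_{\tilde\nu}E_2^*$, in degree $|\kappa|+|\tilde\kappa|$, for each pair of configurations with
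\begin{equation}\label{match}
\tilde\lambda=\lambda+(u^p),\qquad\tilde\mu=\mu+(v^q),\qquad u+v=r-s .
\end{equation}
The integer $u$ is detected by the center of $\UU(p,q)$. So the homology is a direct sum of modules $H^{u,v}_i$. Here $H^{u,v}_\bullet$ is the homology of $(\mathfrak{gl}_m,\UU(p)\times\UU(q))$ for the action by the entries of $L=ab^t+s+u$.

Fix $u$ and $v$. Write $u^\pm=\max(\pm u,0)$, and similarly for other integers. Put
\[
k=r-u^+-v^+=s-u^--v^-,\qquad n=m-k-|u|-|v|.
\]
Translate the first configuration by $-v^-$ and the second by $-v^+$. Their windows become
\[
J=[1-v^-,n+u^-],\qquad\tilde J=[1-v^+,n+u^+],
\]
and \eqref{match} says that they have the same set $P$ and the same set $Q$. So the pairs of configurations correspond to the choices of a $p$-set $P\subset(-\infty,n]$ and a $q$-set $Q\subset[1,\infty)$ with $J\cup\tilde J\subset P\cup Q$.

Suppose $n\geq0$. Then $Z_1=[1-|v|,0]$ lies in $P$ and $Z_2=[n+1,n+|u|]$ lies in $Q$. The interval $Z_1$ lies in $X\cap\tilde B$ if $v>0$, and in $\tilde X\cap B$ if $v<0$. The interval $Z_2$ lies in $X\cap\tilde A$ if $u>0$, and in $\tilde X\cap A$ if $u<0$. Elsewhere the two configurations agree. Hence the type $(\nu,\tilde\nu)$ is determined by $Y=X\cap\tilde X$, which is a $k$-subset of $\Z\setminus(Z_1\cup Z_2)$. The numbers of letters $B$ and $A$ in $[1,n]$ are
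\[
p(Y)=p-|v|-\#\{y\in Y:y\leq n\},\qquad q(Y)=q-|u|-\#\{y\in Y:y\geq1\}.
\]
Their word gives an arbitrary partition $\sigma$ in the $p(Y)\times q(Y)$ box, and
\begin{equation}\label{degree}
|\kappa|+|\tilde\kappa|=2|\sigma|+|u|\,p(Y)+|v|\,q(Y)+(uv)^+.
\end{equation}
The pairs $(p(Y),q(Y))$ that occur are the $(p',q')$ with
\begin{equation}\label{triangle}
p'\geq(p-|v|-k)^+,\qquad q'\geq(q-|u|-k)^+,\qquad p'+q'\leq n.
\end{equation}

A \emph{label} is now a triple $\tau=(\sigma,p_0,q_0)$. We require $p_0\geq\sigma^t_1$, with equality if $u=0$, and $q_0\geq\sigma_1$, with equality if $v=0$. Let $\cY_\tau$ be the set of $Y$ such that $p(Y)\geq p_0$, with equality if $u\neq0$, and $q(Y)\geq q_0$, with equality if $v\neq0$.

\begin{thm}\label{unitary}
We have $H^\ell(\mathfrak{su}(p,q),K;\cP_{r,s})=\bigoplus_{u+v=r-s}H^{u,v}_{2pq-\ell}$, and the summands are as follows.
\begin{enumerate}
\item If $n<0$, then $H_i^{u,v}=0$ for $i>0$, and $H_0^{u,v}$ is irreducible or zero. It has one type for each choice of $(P,Q)$ as above.
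\item If $n\geq0$ and $k<0$, then $H^{u,v}_\bullet=0$.
\item If $n,k\geq0$, then $H_i^{u,v}=\bigoplus N_\tau$, summed over the labels with
\[
2|\sigma|+|u|p_0+|v|q_0+(uv)^+=i.
\]
The module $N_\tau$ contains each type in $\cY_\tau$ once, and no other type. Its submodule generated by $Y$ is the sum of the $Y^*\in\cY_\tau$ with $p(Y^*)\geq p(Y)$ and $q(Y^*)\geq q(Y)$. Each nonzero $N_\tau$ is generated by one type. If $u=v=0$, it embeds in $H_0^{0,0}$.
\end{enumerate}
\end{thm}

Theorem \ref{introunitary} is the case $r=s$ and $u=v=0$, combined with \eqref{triangle}.

\section{Proof of Theorem \ref{unitary}}

\subsection{Degeneration}
If $n\geq0$, then by \eqref{degree} each type occurs only in degrees of one parity. If $n<0$, then $0\notin P\cup Q$, so each of the intervals $J$ and $\tilde J$ lies on one side of $0$. Each word then involves only one letter, and $\kappa=\tilde\kappa=\emptyset$. In both cases the spectral sequence degenerates at its first page. This gives all the assertions about multiplicities of types in $H_i^{u,v}$, and it proves (2).

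\subsection{The quadratic identity}
Let $M=H_i^{u,v}$, and let $\Phi=b^ta$ act on $(E_1\oplus E_2)\otimes M$. The product of its factors in the other order is $L-s-u$, acting on $(\C^m)^*\otimes\cP_{r,s}$. The Casimir element $\Omega=\sum L_{\alpha\beta}L_{\beta\alpha}$ acts by $m$ on $\C^m$ and on its dual. On the tensor product it acts by $m+\Omega_{\cP_{r,s}}-2L$. As in Proposition \ref{quadratic}, $L$ acts by $m$ on the homology. Hence
\[
\Phi^2=(m-s-u)\Phi=(n+u^-+v^+)\Phi.
\]

Consider the summand of the product of a type with $E_1$ in which the point $x\in X$ moves one step to the left. The block $\Phi_{11}$ acts on it by $n+u^-+1-x$. On the summand of the product with $E_2$ in which $\tilde x\in\tilde X$ moves one step to the right, $\Phi_{22}$ acts by $\tilde x+v^+$. As in Lemma \ref{relations}, a component of $\Phi_{21}$ or $\Phi_{12}$ vanishes unless these two numbers add up to $n+u^-+v^+$, that is, unless $\tilde x=x-1$.

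So $\fp'_\pm$ acts by \emph{hops}, which now move a common point of $X$ and $\tilde X$ by one step to a position outside $X\cup\tilde X$. A hop between $x$ and $x-1$, followed by its reverse, acts by
\begin{equation}\label{scalar}
(n+u^-+1-x)(x-1+v^+).
\end{equation}
We call the hop \emph{free} if this number is nonzero. Lemma \ref{relations}(2) holds with the same proof, because the weight attached to opposite hops of two different points again has multiplicity one in $\fp'_+\otimes\fp'_-$.

\subsection{The case $n<0$}
The set $P$ consists of the interval $[1-|v|,n]$, which may be empty, and an arbitrary set of points $\leq\min(n,-|v|)$. These points belong to $X\cap\tilde X$, and by \eqref{scalar} their hops in this range are free. The same holds for $Q$. So all types of the multiplicity-free module $H_0^{u,v}$ are joined by free hops. This proves (1).

\subsection{The case $n,k\geq0$}
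No hop enters $Z_1\cup Z_2$. So by \eqref{scalar}, the only hops that are not free are those between $0$ and $1$ when $v=0$, and those between $n$ and $n+1$ when $u=0$. These are exactly the hops that change the pair $(p(Y),q(Y))$. Types with the same pair are joined by free hops, so the classes are indexed by the pairs \eqref{triangle}.

If $n=0$ there is at most one class, and we call every hop that is not free \emph{forbidden}. If $n\geq1$, we call $1\to0$ (when $v=0$) and $n\to n+1$ (when $u=0$) \emph{outward}, and we call their reverses forbidden. If two different points hop in the same direction and neither hop is free, then one of the hops is forbidden. Hence the proofs of Lemma \ref{cyclic} and Corollary \ref{unique} apply without change.

The outward hop $1\to0$ preserves each set $\cY_\tau$ and raises $q(Y)$ by one. It leads from any pair of $\cY_\tau$ to the next such pair in that direction, if there is one, since we may take $1\in Y$ and $0\notin Y$. With its mirror image, this shows that the types reached from $Y\in\cY_\tau$ are those listed in (3).

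We next prove the analogue of Lemma \ref{symbol}. The symbol of the hop $1\to0$ is a component of multiplication by the quadrics $\sum_\alpha z_{\alpha l}\tilde z_{\alpha j}$. Both configurations have $0\in A$, so Lemma \ref{multiply} applies to both. Up to a twist by a power of the determinant, we obtain a nonzero map $\pi:V_+\otimes S_\lambda V_+\to S_{\lambda+e_h}V_+$ and the transpose of a nonzero map $\pi'$ in the opposite direction. Their tensor product sends the product of the invariant vectors to $\pi\pi'$, which is nonzero. So the symbol sends $e_{\tau,Y}$ to a nonzero multiple of the basis vector with the same label.

Finally we prove the analogue of Lemma \ref{base}. In the class $(p',q')$ we choose $Y$ as follows. If $v=0$ and $(p',q'-1)$ satisfies \eqref{triangle}, we require $0\in Y$ and $1\notin Y$. If $u=0$ and $(p'-1,q')$ satisfies \eqref{triangle}, we require $n+1\in Y$ and $n\notin Y$. If both requirements apply, then $p'+q'\geq2$, so they are compatible. If $Y\in\cY_\tau$ and $(p',q')$ is not the least pair of $\cY_\tau$, then $Y$ is the end of an outward hop starting in $\cY_\tau$.

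We now have all the statements used in Section \ref{proofmain}. The argument given there, with $p(Y)$ and $q(Y)$ in place of $\bar p$ and $\bar q$, proves (3). \qed

\end{document}
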